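# Compatibility conditions of order 2n − 1 for the metric-restricted inverse design problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Lewicka and Pakzad gave a sufficient condition for local solvability of $(\nabla\xi)^TG(x)\nabla\xi=g(x)$ in $\mathbb R^n$. It requires a rank hypothesis and an unspecified number of differentiations. We prove that there is one necessary and sufficient condition, of order $2n-1$, involving only $G$ and $g$. It decides local solvability on an open dense set for all smooth data, and global solvability for analytic data on simply connected domains. No such condition has order below $\max\{3,n\}$. For $n\ge3$ we also classify the completely integrable data, and give a sharp bound on the dimension of the solution set in all other cases.

## 1. Introduction

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be a domain. A *pair* $(G,g)$ consists of two smooth fields of positive definite symmetric $n\times n$ matrices on $\Omega$. The problem of [ALP], where $g$ is called $\tilde G$, is to find $\xi:\Omega\to\mathbb R^n$ with
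$$(\nabla\xi)^T\,G(x)\,\nabla\xi=g(x).\tag{1}$$
For constant $G$ this is Riemann's flatness problem. For $g=\mathrm{Id}$ it reads $\nabla\xi(\nabla\xi)^T=G^{-1}$, the compatibility problem for a left Cauchy–Green tensor given on the reference configuration.

We consider smooth solutions; orientation-preserving Sobolev solutions are smooth by [ALP, Prop. 2.1]. Solutions are local diffeomorphisms. As in Riemann's theorem, we do not require global injectivity. Put
$$P_x=\{w\in\mathbb R^{n\times n}: w^TG(x)w=g(x)\}\cong O(n),\qquad P=\{(x,w):w\in P_x\}.$$
Let $S_x\subset P_x$ be the set of values $\nabla\xi(x)$ of solutions defined near $x$.

### Known results

Theorem 4.4 of [ALP] converts (1) into a total differential system $\partial_jw_i=f_{ij}(x,w)$ for the columns $w_i$ of $w=\nabla\xi$. Call its integrability conditions the equations of *level* $0$, and their $k$-fold formal derivatives the equations of *level* $k$. Theorem 8.1 of [ALP], which adapts [A], gives a local solution under two assumptions:

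- for some $N$, a subset of the equations of level $\le N$ can be solved by the implicit function theorem;
- all equations of level $\le N+1$ hold identically on the resulting manifold.

This condition is only proved sufficient. It gives no bound on $N$ and does not eliminate $w$.

The planar left Cauchy–Green problem was treated by Blume [B] and by Duda and Martins [DM]. In three dimensions, the best result I know is the sufficient condition of Acharya [A]. Fülöp [F] treats the Eulerian version, which is a flatness problem, and leaves the present one open.

For Pfaffian systems with complex polynomial coefficients, D'Alfonso, Jeronimo and Solernó [DJS] decide consistency by alternately differentiating and taking radicals. They bound the number of steps by a dimension count, which here would be quadratic in $n$. General bounds for consistency over differential fields are in [GKO]. These results do not address real solvability.

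### New results

Let $\mathcal J^m$ be the space of $m$-jets of pairs at a point. Its coordinates are the entries of $G,g$ and their derivatives of order $\le m$. Write $j^m_x$ for the jet of a given pair at $x$.

**Theorem 1.** There is a semialgebraic set $\mathcal S\subset\mathcal J^{2n-1}\times\mathbb R^{n\times n}$, depending only on $n$, with the following properties. Let $\Sigma\subset\mathcal J^{2n-1}$ be its projection.

(a) For every pair there is an open dense set $\Omega'\subset\Omega$ such that
$$S_x=\{w:(j_x^{2n-1},w)\in\mathcal S\}\qquad\text{for all }x\in\Omega'.$$
In particular, (1) is solvable near $x\in\Omega'$ if and only if $j_x^{2n-1}\in\Sigma$.

(b) If the pair is real analytic, then $\Omega'$ has full measure. If also $\Omega$ is simply connected, then (1) has a solution on $\Omega$ if and only if $j_x^{2n-1}\in\Sigma$ at one, equivalently every, point of $\Omega'$.

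The set $\Sigma$ is semialgebraic by the Tarski–Seidenberg theorem. For orientation-preserving solutions, add $\det w>0$ before projecting. In particular, three-dimensional left Cauchy–Green compatibility is decided, in this sense, by finitely many polynomial equations and inequalities in the derivatives of order at most five.

Call a semialgebraic set $\Sigma\subset\mathcal J^m$ a *criterion of order $m$* if an analytic pair on a simply connected domain is solvable exactly when $j^m_x\in\Sigma$ for almost every $x$. Let $m(n)$ be the least order of a criterion.

**Theorem 2.** $\max\{3,n\}\le m(n)\le 2n-1$. In particular, $m(2)=3$.

So the order in Theorem 1 is optimal in the plane, and optimal within a factor of two in every dimension. In Riemann's problem the order is $2$ for all $n$. I do not determine $m(n)$ exactly for $n\ge3$, and $\Sigma$ is constructed rather than written out.

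The next two theorems use the metric of signature $(n,n)$
$$\mathbf g=g_{ij}(x)\,dx^idx^j-G_{ab}(x)\,dy^ady^b\qquad\text{on }\Omega\times\mathbb R^n.$$
Let $R$ be its curvature tensor and $W$ its Weyl tensor. Put $\Lambda_w=\{(X,wX):X\in\mathbb R^n\}$. A covariant tensor *vanishes on* $\Lambda_w$ if it is zero when all its arguments lie in $\Lambda_w$.

**Theorem 3.** For $w\in P_x$, the equations of level $\le k$ hold at $(x,w)$ if and only if $R,\nabla R,\dots,\nabla^kR$ vanish on $\Lambda_w$. Let $N=4^{(4n+1)^{2n-3}}$. For every pair and all $x$ in an open dense set, $S_x$ is the set of $w\in P_x$ satisfying the equations of level $\le N$.

On that set, this removes both assumptions of [ALP, Thm. 8.1], at the cost of a large but universal $N$.

**Theorem 4.** Let $n\ge3$.

(a) If $W(x)\ne0$, then $S_x$ lies in an algebraic set of dimension at most $\binom{n-1}2+1$. For every $n\geq 3$ there is a pair for which each $S_x$ has exactly this dimension.

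(b) The following are equivalent:

1. $S_x=P_x$ for all $x$; that is, the Thomas (complete integrability) condition holds on $P$.
2. $W\equiv0$.
3. Near each point the pair can be brought to the form
$$g=\mathrm{Id},\qquad G=\operatorname{diag}(h_1^2,\dots,h_n^2),\qquad h_a=1+\beta_a\cdot x+\tfrac12c_a|x|^2,$$
with constants satisfying $\beta_a\cdot\beta_b=c_a+c_b$ for $a\ne b$.

In item 3 we allow the operations that preserve (1): a change of the coordinates $x$ (with $g$ a tensor and the $G_{ab}$ scalars), a linear change of $\xi$, and multiplication of $G$ and $g$ by a common positive function.

**Method and credit.** Graphs of solutions are the totally null $n$-dimensional submanifolds of $\mathbf g$. That such submanifolds are totally geodesic and constrain the Weyl tensor is standard in twistor theory [MT, T]. Cartan's Jacobi field argument reduces existence to the vanishing of one function along one flow. We apply the radical chain of [DJS] to that flow. The flow acts on pairs of vectors instead of frames, and this makes the bound linear in $n$. The degeneration argument for Theorem 4(a) follows an idea used in [KT].

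## 2. Null submanifolds

Write vectors of $\mathbb R^{2n}$ as $u=(u',u'')$, and let $\Gamma(u,v)$ denote the Christoffel symbols of $\mathbf g$. Define $\kappa(x,u,v)=\mathbf g(R(u,v)v,u)$. In coordinates,
$$\begin{aligned}\kappa={}&(\partial_u\partial_v\mathbf g)(u,v)-\tfrac12(\partial_u^2\mathbf g)(v,v)-\tfrac12(\partial_v^2\mathbf g)(u,u)\\&+\mathbf g(\Gamma(u,v),\Gamma(u,v))-\mathbf g(\Gamma(u,u),\Gamma(v,v)).\end{aligned}\tag{2}$$
Nothing depends on $y$. On the space of triples $(x,u,v)$ consider the vector field
$$D=u'\cdot\partial_x-\Gamma(u,u)\cdot\partial_u-\Gamma(u,v)\cdot\partial_v.$$
Along its flow, $u$ is the velocity of a geodesic and $v$ is parallel. Hence $D$ annihilates the three functions
$$q=\big(\mathbf g(u,u),\ \mathbf g(u,v),\ \mathbf g(v,v)\big).$$

Since $g$ and $G$ are definite, the totally null $n$-planes at $(x,y)$ are exactly the $\Lambda_w$ with $w\in P_x$. Each satisfies $\Lambda_w^\perp=\Lambda_w$. Equation (1) says that the graph of $\xi$ is totally null.

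**Lemma 5.** (a) The graph of a solution $\xi$ is totally geodesic. Consequently $D$ is tangent to
$$T_\xi=\{(x,u,v):u,v\in\Lambda_{\nabla\xi(x)}\},$$
the tensor $R$ vanishes on $\Lambda_{\nabla\xi(x)}$, and $q$ and $\kappa$ vanish on $T_\xi$.

(b) Let $w\in P_x$. Suppose that for all small $u\in\Lambda_w$ and all $v\in\Lambda_w$, the function $\kappa$ vanishes for $0\le t\le1$ along the flow line of $D$ starting at $(x,u,v)$. Then $w\in S_x$.

*Proof.* (a) For vector fields $X,Y,Z$ tangent to the graph, every term in the Koszul formula for $\mathbf g(\nabla_XY,Z)$ vanishes. So $\nabla_XY$ is orthogonal to the tangent plane, and therefore lies in it. It follows that $R(X,Y)Z$ is tangent too. This gives all the assertions.

(b) Let $\gamma$ be the geodesic from $(x,0)$ with small initial velocity $u\in\Lambda_w$, and let $\Lambda_t$ be the parallel transport of $\Lambda_w$ along it. The symmetric bilinear form $\mathbf g(R(\cdot,\dot\gamma)\dot\gamma,\cdot)$ has quadratic form $\kappa(\dot\gamma,\cdot)$, so it vanishes on $\Lambda_t$. Thus $R(\cdot,\dot\gamma)\dot\gamma$ maps $\Lambda_t$ into $\Lambda_t^\perp=\Lambda_t$.

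Writing the Jacobi equation in a parallel frame, we see that a Jacobi field $Y$ with $Y(0)=0$ and $Y'(0)\in\Lambda_w$ stays in $\Lambda_t$. Hence $d\exp_u(\Lambda_w)\subset\Lambda_1$, which is totally null. So $\exp(\Lambda_w)$ is a totally null submanifold near $(x,0)$. It is tangent to $\Lambda_w$ there, so it is the graph of a solution with $\nabla\xi(x)=w$. ∎

We now recover the system of [ALP]. Put $E_i=(e_i,w_i)$, write $\Gamma(E_i,E_j)=(\Gamma'_{ij},\Gamma''_{ij})$, and set $f_{ij}=w\Gamma'_{ij}-\Gamma''_{ij}$. With $\tilde\Gamma$ the Christoffel symbols of $g$, this is
$$f_{ij}=\tilde\Gamma^k_{ij}w_k+\tfrac12g^{kl}(w_i^T\partial_lG\,w_j)\,w_k-\tfrac12G^{-1}\big((\partial_iG)w_j+(\partial_jG)w_i\big).$$
On $P$ we have $wg^{-1}=G^{-1}w^{-T}$, so $f_{ij}$ agrees there with the right-hand side in [ALP, Thm. 4.4].

Let $D_j=\partial_{x^j}+\sum_if_{ij}\cdot\partial_{w_i}$ and $\nabla_j=D_j+\Gamma(E_j,\cdot)$. By construction,
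$$\nabla_jE_i=\sum_k(\Gamma'_{ij})^kE_k.\tag{3}$$
So the matrix $\mathbf g(E_i,E_l)$ satisfies a linear homogeneous equation along $D_j$. Hence the $D_j$ are tangent to $P$. By Lemma 5(a), the gradient of any solution satisfies $\partial_jw_i=f_{ij}$.

**Lemma 6.** For an analytic pair on a simply connected domain, every germ of a solution extends to a global solution.

*Proof.* Let $B\subset\Omega$ be a ball and $\xi$ a solution near some $x_1\in B$. For $x\in B$, follow the vector field $\sum_j(x-x_1)^jD_j$ for unit time from $(x_1,\nabla\xi(x_1))$. The trajectory exists because it stays in $P$, whose fibres are compact. Write its endpoint as $(x,w(x))$.

The map $w$ is analytic and equals $\nabla\xi$ near $x_1$. Hence it is curl-free on $B$, and $\xi$ extends to an analytic solution on $B$. Germs therefore continue along all paths, and the monodromy theorem applies. ∎

## 3. Proof of Theorem 1

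### Generic points

Let $\mathcal R_m$ be the $\mathbb Q$-algebra generated by the coordinates of $\mathcal J^m$, together with $1/\det G$ and $1/\det g$. Then $q,\kappa\in\mathcal R_2[u,v]$, and $D$ acts formally as a derivation $\mathcal R_m[u,v]\to\mathcal R_{m+1}[u,v]$.

Fix a pair. Each $p\in\bigcup_m\mathcal R_m$ becomes a smooth function on $\Omega$. Call $x_0$ *generic* if each such function that vanishes at $x_0$ vanishes near $x_0$. The non-generic points form the union of the boundaries of countably many closed zero sets. So generic points are dense by Baire's theorem. For analytic pairs they have full measure.

Fix a generic point $x_0$. The germs at $x_0$ of quotients $p_1/p_2$ with $p_2(x_0)\ne0$ form a field $K$, closed under the $\partial_{x^i}$. Thus $D$ is a derivation of $A=K[u,v]$. Any finite list of identities in $A$ holds, as identities between smooth functions, for $x$ in a neighbourhood of $x_0$.

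Define ideals of $A$ by
$$J_{-1}=\sqrt{(q)},\qquad J_0=\sqrt{(q,\kappa)},\qquad J_{k+1}=\sqrt{(J_k,DJ_k)}\quad(k\ge0).$$
If a set $H$ generates $J_k$, then $H\cup DH$ generates $(J_k,DJ_k)$, by the Leibniz rule. The same rule gives
$$D^e(h^e)\equiv e!\,(Dh)^e\pmod h.\tag{4}$$
Since $Dq=0$, formula (4) implies $DJ_{-1}\subset J_{-1}$. So $DJ_k\subset J_{k+1}$ for all $k\ge-1$.

### The dimension count

Put $r=2n-3$.

**Lemma 7.** There are an ideal $\mathfrak a\subset A$ and a nonzero polynomial $b\in K[u',v']$ such that
$$\kappa\in\mathfrak a,\qquad D\mathfrak a\subset\mathfrak a,\qquad b\,\mathfrak a\subset J_r.$$

*Proof.* First, $\dim A/J_{-1}\le4n-3$. Indeed, over the algebraic closure of $K$, a nonzero null vector $u$ has $2n-1$ parameters. A null vector $v\in u^\perp$ then has $2n-2$, since $\mathbf g$ is nonzero on $u^\perp$. The locus $u=0$ has dimension $2n-1$.

We claim that each minimal prime $\mathfrak p$ over $J_r$ is either $D$-invariant or satisfies $\dim A/\mathfrak p<2n$. Choose primes
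$$\mathfrak p=\mathfrak p_r\supset\mathfrak p_{r-1}\supset\dots\supset\mathfrak p_{-1},$$
with $\mathfrak p_k$ minimal over $J_k$. If all $r+1=2n-2$ inclusions are strict, then
$$\dim A/\mathfrak p\le(4n-3)-(2n-2)=2n-1.$$

Otherwise $\mathfrak p_k=\mathfrak p_{k+1}=:\mathfrak q$ for some $k\ge-1$. Let $h\in\mathfrak q$. Since $\mathfrak q$ is minimal over the radical ideal $J_k$, there is $s\notin\mathfrak q$ with $sh\in J_k$. Then $D(sh)\in J_{k+1}\subset\mathfrak q$, so
$$s\,Dh=D(sh)-h\,Ds\in\mathfrak q,$$
and $Dh\in\mathfrak q$. Thus $\mathfrak q$ is a $D$-invariant prime containing $J_0$, so it contains every $J_l$. By minimality, $\mathfrak p=\mathfrak q$. This proves the claim.

Let $\mathfrak a$ be the intersection of the invariant minimal primes over $J_r$. Every other minimal prime has dimension less than $2n$, so it contains a nonzero polynomial in the $2n$ variables $u',v'$. Let $b$ be the product of one such polynomial for each of them. An empty intersection means $A$, and an empty product means $1$. Then $b\,\mathfrak a$ lies in every minimal prime over $J_r$, hence in $J_r$. ∎

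**Proposition 8.** Let $H$ be a finite generating set of $J_r$. There is a neighbourhood $U$ of $x_0$ such that, for all $x\in U$ and $w\in P_x$,
$$w\in S_x\iff\text{every }h\in H\text{ vanishes on }\{x\}\times\Lambda_w\times\Lambda_w.$$

*Proof.* Choose finite generating sets $H_k$ of $J_k$ for $0\le k\le r$, with $H_r=H$. Choose finitely many generators $a_\mu$ of $\mathfrak a$. Take $U$ so small that $b(x,\cdot)$ is a nonzero polynomial for each $x\in U$, and that identities expressing the following memberships hold over $U$:

- a power of each element of $H_0$ lies in $(q,\kappa)$;
- a power of each element of $H_{k+1}$ lies in $(H_k,DH_k)$;
- each $ba_\mu$ lies in $(H)$;
- $\kappa$ and each $Da_\mu$ lie in the ideal generated by the $a_\nu$.

Let $\xi$ be a solution on an open subset of $U$. By Lemma 5(a), $H_0$ vanishes on $T_\xi$. If $H_k$ vanishes on $T_\xi$, then so does $DH_k$, and hence so does $H_{k+1}$. This proves the forward implication.

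Conversely, suppose $H$ vanishes on $\{x\}\times\Lambda_w\times\Lambda_w$. Then so does each $ba_\mu$. The variables $u',v'$ are linear coordinates on $\Lambda_w\times\Lambda_w$, so $b$ is nonzero on a dense subset of it. Hence all $a_\mu$ vanish there.

Along a flow line of $D$ over $U$, the $a_\mu$ satisfy a linear homogeneous system of ordinary differential equations. So they vanish along every such flow line starting in $\{x\}\times\Lambda_w\times\Lambda_w$. The same then holds for $\kappa$, and Lemma 5(b) gives $w\in S_x$. ∎

### Making the condition universal

**Lemma 9.** Let $\mathcal R$ be a finitely generated $\mathbb Q$-algebra and $I\subset\mathcal R[u,v]$ an ideal. There are a finite partition of $\operatorname{Spec}\mathcal R$ into locally closed sets $C$, and finite sets $H_C\subset\mathcal R[u,v]$, with the following property. If $\varphi:\mathcal R\to K$ is a homomorphism to a field and $\ker\varphi\in C$, then $\varphi(H_C)$ generates the radical of $\varphi(I)K[u,v]$.

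*Proof.* By Noetherian induction, it suffices to assume that $\mathcal R$ is a domain and to treat one nonempty open subset of its spectrum. Let $Q$ be the fraction field. Choose a finite set $H\subset\mathcal R[u,v]$ generating the radical of $I\,Q[u,v]$. After inverting a nonzero element of $\mathcal R$, we have $I\subset(H)\subset\sqrt I$.

The generic fibre of $\mathcal R[u,v]/(H)$ is reduced, hence geometrically reduced in characteristic zero. For a finite type morphism of Noetherian schemes, the points with geometrically reduced fibre form a constructible set [EGA, 9.7.7]. So on a nonempty open set, $\varphi(H)$ generates a radical ideal. This ideal lies between $\varphi(I)K[u,v]$ and its radical, so it equals that radical. ∎

Apply Lemma 9 to $(q,\kappa)\subset\mathcal R_2[u,v]$. Given a piece $C\subset\operatorname{Spec}\mathcal R_{k+2}$, apply it to $(H_C,DH_C)\subset\mathcal R_{k+3}[u,v]$, and intersect the new pieces with the preimage of $C$. After $r$ steps we have a finite partition of $\operatorname{Spec}\mathcal R_{2n-1}$, because $r+2=2n-1$. Evaluation at real jets gives a partition of $\mathcal J^{2n-1}$ into pieces $C$ defined by polynomial equations and inequations. Each piece carries a finite set $H_C$. No particular pair was used in this construction.

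Let $\mathcal S$ be the set of $(z,w)$ such that $w^TGw=g$ and every $h\in H_C$, evaluated at $z$, vanishes on $\Lambda_w\times\Lambda_w$. Here $C$ is the piece containing $z$. The set $\mathcal S$ is semialgebraic.

Now take a pair and a generic point $x_0$. By genericity, $j_x^{2n-1}$ stays in one piece $C$ for $x$ near $x_0$. Also by genericity, each map $\mathcal R_m\to K$ has the same kernel as evaluation at $j^m_{x_0}$. Induction on $k$ shows that the polynomials selected at step $k$ generate $J_k$. In particular, $H_C$ generates $J_r$.

Proposition 8 now gives the formula in (a) on a neighbourhood of $x_0$. Let $\Omega'$ be the union of these neighbourhoods. It contains all generic points. This proves (a), and (b) follows from Lemma 6. ∎

### Neither the exceptional set nor analyticity can be dropped

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi''>0$ on $(0,\infty)$. For $a\ge0$ put $f_\pm=e^{\chi(\pm x_1-a)}$ and
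$$G=\operatorname{diag}(f_-,f_+,1,\dots,1),\qquad g=\operatorname{diag}(f_-f_+,1,\dots,1).$$
The identity map solves (1) on $\{x_1<a\}$. The map $(-x_2,x_1,x_3,\dots)$ solves it on $\{x_1>-a\}$.

On $\{x_1<-a\}$, the metric $\mathbf g$ is the product of a flat metric and $f_-(dx_1^2-dy_1^2)$, whose curvature is nowhere zero. So $\kappa$ is a nonzero multiple of $(dx_1\wedge dy_1)^2$. Lemma 5(a) forces $dx_1\wedge d\xi^1=0$ there. Likewise $dx_1\wedge d\xi^2=0$ on $\{x_1>a\}$.

If $a=0$, then $d\xi^1$ and $d\xi^2$ would be parallel at the origin. So there is no solution near the origin, although the infinite jet there is that of $(\mathrm{Id},\mathrm{Id})$.

If $a>0$, then $\nabla\xi$ would be constant on the Euclidean strip $|x_1|\le a$, giving the same contradiction. So this smooth pair is solvable near every point, but not on $\mathbb R^n$.

## 4. Proof of Theorem 2

The upper bound is Theorem 1(b). A criterion of order $m$ pulls back to one of any higher order. It therefore suffices to exclude order $n-1$ when $n\ge3$, and order $2$ when $n=2$.

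### No criterion of order n − 1 exists for n ≥ 3

Let $\phi(t)=1/(1+t^2)$. For $c\in\{1,2\}$, let $z'=L_c(t)z$ be the linear system
$$\begin{aligned}z_1'&=\phi z_1+z_2, & z_i'&=-z_{i-1}+z_{i+1}\quad(2\le i\le n-2),\\ z_{n-1}'&=-z_{n-2}+cz_n, & z_n'&=-cz_{n-1}.\end{aligned}\tag{5}$$
Let $F_c$ be its fundamental matrix with $F_c(0)=\mathrm{Id}$, and put $M_c=F_c^TF_c$. Then
$$M_c'=2\phi\,a_ca_c^T,\qquad a_c=F_c^Te_1.\tag{6}$$
Since $(|z|^2)'=2\phi z_1^2$ and $\phi$ is integrable, $M_c$ and $M_c^{-1}$ are bounded on $\mathbb R$. Since $\operatorname{tr}L_c=\phi$, we have $\det M_1=\det M_2$.

For $B_1,B_2\in GL_n(\mathbb R)$, consider the analytic pair on $\mathbb R^n$
$$G=B_1^TM_1(t)B_1,\qquad g=B_2^TM_c(t)B_2,\qquad x=(t,\bar x)\in\mathbb R\times\mathbb R^{n-1}.\tag{7}$$
For $c=1$ it has the solution $\xi=B_1^{-1}B_2x$.

*Step 1: for $c=2$, the pair (7) is never solvable.* Suppose $\xi$ is a solution on $\mathbb R^n$. Then $\nabla\xi$ is bounded, its determinant is constant, and $(\nabla\xi)^{-T}=G\nabla\xi\,g^{-1}$. As in [ALP, Prop. 2.1], the identity $\operatorname{div}\operatorname{cof}\nabla\xi=0$ gives the uniformly elliptic linear system
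$$\operatorname{div}(G\nabla\xi\,g^{-1})=0.$$
Its coefficients depend only on $t$, so every $\partial_{\bar x}^\alpha\xi$ solves it too. Iterating Caccioppoli's inequality gives
$$\int_{|x|<\rho}|\nabla\partial^\alpha_{\bar x}\xi|^2\le C_\alpha\,\rho^{\,n-2|\alpha|}.$$
Letting $\rho\to\infty$ with $2|\alpha|>n$, we find that $\nabla\xi$ is polynomial in $\bar x$. Being bounded, it is independent of $\bar x$. Then $\partial_t\partial_{\bar x}\xi=\partial_{\bar x}\partial_t\xi=0$, so $\partial_{\bar x}\xi$ is constant.

Since $n-1\ge2$, we can choose a nonzero vector $X=(0,\bar X)$ with $(B_2X)_n=0$. Put
$$z=F_1B_1(\nabla\xi)X,\qquad \tilde z=F_2B_2X.$$
These solve (5) for $c=1$ and $c=2$ respectively. Equation (1) gives $|z|^2=|\tilde z|^2$, and differentiating gives $z_1^2=\tilde z_1^2$. By analyticity, after possibly changing the sign of $z$, we have $z_1=\tilde z_1$.

The first $n-1$ equations of (5) now give $z_i=\tilde z_i$ for $i\le n-1$, and $z_n=2\tilde z_n$. The last equation gives $z_{n-1}=4\tilde z_{n-1}$. Hence $\tilde z_{n-1}\equiv0$. Then $\tilde z_n$ is constant, and $\tilde z_n(0)=0$. Reading (5) backwards gives $\tilde z\equiv0$. This contradicts $B_2X\ne0$.

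*Step 2: the $(n-1)$-jets do not detect $c$.* We have $a_c^{(j)}=F_c^Tp_j$, where $p_0=e_1$ and $p_{j+1}=p_j'+L_c^Tp_j$. For $j\le n-2$, induction shows that $p_j$ lies in the span of $e_1,\dots,e_{j+1}$ and is independent of $c$. By (6),
$$\zeta(t)=\big(F_c^{-T}M_c^{(k)}F_c^{-1}\big)_{0\le k\le n-1}$$
is independent of $c$. Write $\zeta\cdot B$ for the result of applying $M\mapsto B^TMB$ to each entry. The $(n-1)$-jet of (7) at $(t,\bar x)$ is then
$$\big(\zeta(t)\cdot F_1(t)B_1,\ \ \zeta(t)\cdot F_c(t)B_2\big),$$
with all derivatives in $\bar x$ equal to zero.

Suppose $\Sigma$ is a criterion of order $n-1$. Put
$$E=\{(t,B_1,B_2):(\zeta(t)\cdot B_1,\ \zeta(t)\cdot B_2)\notin\Sigma\}.$$
The maps $\Phi_c(t,B_1,B_2)=(t,F_1(t)B_1,F_c(t)B_2)$ are diffeomorphisms. All pairs with $c=1$ are solvable, so $\Phi_1^{-1}E$ has measure zero by Fubini's theorem. Hence $\Phi_2^{-1}E$ has measure zero. By Fubini's theorem again, some pair with $c=2$ has its jet in $\Sigma$ almost everywhere. This contradicts Step 1.

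### No criterion of order 2 exists for n = 2

Take $g=\mathrm{Id}$ and $G=\operatorname{diag}(1+x_1^2-x_2^2,1)$ at $x=0$. For $w\in SO(2)$ put $Y=w^{-1}e_2$, $u=(w^{-1}e_1,e_1)$ and $v=(Y,e_2)$. Formula (2) gives $\kappa(u,v)=Y_1^2-Y_2^2$, which takes both signs on $SO(2)$. By the intermediate value theorem, every jet in a small ball $O\subset\mathcal J^2$ about this one admits a null plane $\Lambda_w$ on which $R$ vanishes.

Represent such a jet by a polynomial pair $(G,g)$, and write $\exp(\Lambda_w)$ as the graph of an analytic map $\xi$. In normal coordinates the metric has no linear term, and its quadratic term is given by $R$. Hence the induced metric on the graph satisfies
$$g-(\nabla\xi)^TG\nabla\xi=O(|x|^3).$$
So every jet in $O$ is the jet of a solvable analytic pair, namely $(G,(\nabla\xi)^TG\nabla\xi)$.

If $\Sigma$ is a criterion of order $2$, it follows that $O\setminus\Sigma$ has empty interior. Being semialgebraic, it is nowhere dense. So $\Sigma$ has nonempty interior.

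The space $\mathcal J^3$ has dimension $60$. The $3$-jet of a solvable pair is a polynomial function of the $3$-jet of $G$ and the derivatives of $\xi$ of orders $1$ to $4$. These are $30+28=58$ parameters. Hence some $3$-jet lying over the interior of $\Sigma$ belongs to no solvable pair. On a small disc, its polynomial representative is unsolvable and has all its $2$-jets in $\Sigma$. This is a contradiction. ∎

## 5. Proof of Theorem 3

The equations of level $k$ are $D_{\alpha_1}\cdots D_{\alpha_k}[D_j,D_l]w_i=0$. Since the $D_j$ are tangent to $P$, their restrictions to $P$ depend only on the values of $f_{ij}$ on $P$.

The symmetry $f_{jl}=f_{lj}$ gives $D_jE_l=D_lE_j$. Expanding the commutator therefore gives
$$[\nabla_j,\nabla_l]E_i=\big(0,[D_j,D_l]w_i\big)+R(E_j,E_l)E_i.$$
By (3), the left side lies in $\Lambda_w$. Pairing with $E_s$, we obtain on $P$
$$w_s^T\,G\,[D_j,D_l]w_i=\mathbf g(R(E_j,E_l)E_i,E_s).$$
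The matrix $w^TG$ is invertible, so the two families of functions generate the same ideal of $C^\infty(P)$.

By (3) again, applying $D_j$ to a component $(\nabla^kR)(E_{i_1},\dots)$ gives $(\nabla^{k+1}R)(E_j,E_{i_1},\dots)$ plus a linear combination of components of $\nabla^kR$ on $\Lambda_w$. Induction on $k$ proves the first assertion.

Solutions satisfy the equations of all levels. For the converse, work at a generic point $x_0$ and put
$$I_k=(q,\kappa,D\kappa,\dots,D^k\kappa)\subset A.$$
Here $D^k\kappa=\mathbf g((\nabla^k_{u,\dots,u}R)(u,v)v,u)$ has degree $k+4$, and $DI_k\subset I_{k+1}$.

We use the effective Nullstellensatz [K]: if an ideal $I$ in $s$ variables is generated in degrees $\le\delta$, where $\delta\ge3$, then $h^{\delta^s}\in I$ for every $h\in\sqrt I$. With (4), it gives
$$D\sqrt{I_k}\subset\sqrt{I_{k+e}},\qquad e=(k+4)^{4n}.$$
Hence $J_j\subset\sqrt{I_{N_j}}$, where $N_0=0$ and $N_{j+1}=N_j+(N_j+4)^{4n}$. Since $N_{j+1}+4\le(N_j+4)^{4n+1}$, we have $N_r\le N$.

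So a power of each generator of $J_r$ lies in $I_N$. Let $x$ be near $x_0$, and suppose the equations of level $\le N$ hold at $(x,w)\in P$. Then the generators of $I_N$, and hence those of $J_r$, vanish on $\{x\}\times\Lambda_w\times\Lambda_w$. Proposition 8 gives $w\in S_x$. ∎

## 6. Proof of Theorem 4

Every term of $R-W$ contains a factor $\mathbf g$. So $R$ and $W$ agree on totally null subspaces.

### The bound in (a)

For a complex Weyl tensor $W$, let $Z(W)$ be the projective variety of totally null $n$-planes in $\mathbb C^{2n}$ on which it vanishes. By Lemma 5(a), $S_x$ embeds in the real points of $Z(W(x))$.

For $n\ge3$, the Weyl tensors form an irreducible representation of $SO(2n,\mathbb C)$. A highest weight vector is $\omega\otimes\omega$, where $\omega=\theta_1\wedge\theta_2$ and the $\theta_i$ are metrically dual to a basis of a totally null $2$-plane $\Pi$.

By upper semicontinuity of fibre dimension, the set $\{[W]:\dim Z(W)\ge d\}$ is closed in projective space. It is also invariant. If it is nonempty, Borel's fixed point theorem shows that it contains the highest weight line. Therefore
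$$\dim Z(W)\le\dim Z(\omega\otimes\omega)\qquad\text{for all }W\ne0.$$

Now $\omega$ vanishes on $\Lambda$ exactly when some nonzero vector of $\Pi$ lies in $\Lambda^\perp=\Lambda$. Lines in $\Pi$ have one parameter. The null $n$-planes through a given null line have $\binom{n-1}2$ parameters, and a general one meets $\Pi$ only in that line. So
$$\dim Z(\omega\otimes\omega)=\binom{n-1}2+1.$$
The same count holds over $\mathbb R$ when $\Pi$ is real.

### Sharpness

Let $\psi=\log(1+e^{x_1}+e^{x_2})$. On $\{x_n>0\}$ take
$$G=g=\tfrac14\big((\partial_i\partial_j\psi)_{i,j\le2}\oplus x_n^{-2}\,\mathrm{Id}_{n-2}\big).$$
Then $\mathbf g$ is a product $\mathbf g_1+\mathbf g_2$, where $\mathbf g_2$ has constant curvature $-4$. In the coordinates $z_i=e^{(x_i+y_i)/2}$ and $\zeta_i=e^{(x_i-y_i)/2}$, for $i=1,2$,
$$\mathbf g_1=H_{ij}\,dz_i\,d\zeta_j,\qquad H_{ij}=\partial_{z_i}\partial_{\zeta_j}\log(1+z\cdot\zeta).$$
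This is the Fubini–Study metric of holomorphic curvature $4$, with $\bar z$ replaced by $\zeta$. Its curvature identities are rational identities in $z,\bar z$, so they carry over.

In particular, $\nabla R=0$. Put $H(u,v)=H_{ij}\,dz_i(u)\,d\zeta_j(v)$, and let $\Delta_i$ be the Gram determinant of $u,v$ for $\mathbf g_i$. The Fubini–Study sectional curvature formula gives
$$\begin{aligned}\kappa&=\Delta_1-\tfrac34\big(H(u,v)-H(v,u)\big)^2-4\Delta_2\\&=4(\Delta_1-\Delta_2)-3\det(H_{ij})\,(dz_1\wedge dz_2)(u,v)\,(d\zeta_1\wedge d\zeta_2)(u,v).\end{aligned}$$
Where $q=0$, the two Gram matrices are opposite, so $\Delta_1=\Delta_2$.

Since $D\kappa=0$, Lemma 5 shows that $w\in S_x$ exactly when $dz_1\wedge dz_2$ or $d\zeta_1\wedge d\zeta_2$ vanishes on $\Lambda_w$. Both forms are of the type $\omega$ above, with $\Pi$ real. Hence $\dim S_x=\binom{n-1}2+1$. Also $W(x)\neq0$, because $\kappa$ does not vanish on every $\Lambda_w$.

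### Part (b)

**1 ⇒ 2.** This follows from (a), because $\binom{n-1}2+1<\binom n2$.

**2 ⇒ 1.** If $W\equiv0$, then $\kappa$ vanishes on the flow-invariant set $\{q=0\}$. Apply Lemma 5(b).

**3 ⇒ 1.** Let $U_a=h_au''_a$ and $V_a=h_av''_a$. For $\mathbf g=|dx|^2-\sum_ah_a^2dy_a^2$, formula (2) gives
$$\kappa=\sum_a\frac{\nabla^2h_a(V_au'-U_av',\,V_au'-U_av')}{h_a}-\sum_{a<b}\frac{\nabla h_a\cdot\nabla h_b}{h_ah_b}(U_aV_b-U_bV_a)^2.$$
In the normal form, $\nabla^2h_a=c_a\mathrm{Id}$, and $\nabla h_a\cdot\nabla h_b=c_ah_b+c_bh_a$ for $a\ne b$. Hence
$$\kappa=\sum_a\frac{c_a}{h_a}\,\mathbf g(V_au-U_av,\ V_au-U_av).$$
This vanishes on $\{q=0\}$, so Lemma 5(b) applies.

**2 ⇒ 3.** By the Weyl–Schouten theorem, a neighbourhood of $(x_0,0)$ is conformal to an open subset of the quadric of null lines in $\mathbb V=\mathbb R^{n+1,n+1}$. By Liouville's theorem, the reflection $y\mapsto-y$ is induced by some $\sigma\in O(\mathbb V)$ with $\sigma^2=\pm1$. Likewise, the fields $\partial_{y^a}$ are induced by commuting elements $T_a\in\mathfrak{so}(\mathbb V)$, and $\sigma T_a=-T_a\sigma$.

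Let the null vector $p_0$ represent $(x_0,0)$. It is a real eigenvector of $\sigma$, so $\sigma^2=1$. We choose the sign of $\sigma$ so that $\sigma p_0=p_0$. The $T_a$ exchange the eigenspaces $\mathbb V_\pm$ of $\sigma$.

The space $\mathbb V_-$ lies in $p_0^\perp$. It maps isomorphically onto the $(-1)$-eigenspace in the tangent space $p_0^\perp/\mathbb Rp_0$, which consists of the $y$-directions. So $\mathbb V_-$ is negative definite of dimension $n$, and $\mathbb V_+$ has signature $(n+1,1)$.

The slice $y=0$ is an open subset of the sphere of null lines in $\mathbb V_+$. Use stereographic coordinates on it:
$$p(x)=p_0+\sum_ix_i\epsilon_i+\tfrac12|x|^2p_\infty.$$
Here $p_\infty$ is null, $\langle p_0,p_\infty\rangle=-1$, and the $\epsilon_i$ are orthonormal and orthogonal to both. The point $(x,y)$ is represented by $\exp(\sum_ay^aT_a)\,p(x)$. So, up to a positive factor depending only on $x$,
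$$\mathbf g=|dx|^2+\langle T_ap(x),T_bp(x)\rangle\,dy^ady^b.\tag{8}$$

After a linear change of $y$, the vectors $\eta_a=T_ap_0$ form an orthonormal basis of $\mathbb V_-$ for $-\langle\cdot,\cdot\rangle$. For $p\in\mathbb V_+$, define an endomorphism $M(p)$ of $\mathbb V_-$ by $M(p)\eta_a=T_ap$. Then $M(p_0)=\mathrm{Id}$.

The identity $\langle[T_a,T_b]p,\tilde p\rangle=0$ says that $M(p)^TM(\tilde p)$ is symmetric for all $p,\tilde p\in\mathbb V_+$. So the $M(p)$ are symmetric and commute. An orthogonal change of $y$ diagonalizes them all. Thus $T_ap=\langle\nu_a,p\rangle\eta_a$ for some $\nu_a\in\mathbb V_+$.

Skew-symmetry of $T_a$ gives $T_a\eta_b=\delta_{ab}\nu_a$. For $a\ne b$ we obtain
$$0=T_bT_a\eta_b=T_aT_b\eta_b=\langle\nu_a,\nu_b\rangle\eta_a.$$
Finally, put $h_a=\langle\nu_a,p(x)\rangle=1+\beta_a\cdot x+\frac12c_a|x|^2$. Then $\langle\nu_a,\nu_b\rangle=\beta_a\cdot\beta_b-c_a-c_b$, so (8) is the stated normal form. ∎
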